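\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2.4cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ev}[1]{\mathsf{E}\left[#1\right]}

\begin{document}
\title{A Short Proof of Integrability and Approximability\\ for the Diffusion Equation with L\'evy Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ernst, Gottschalk, Kalmes, Kowalewitz and Reese proved that solutions of the stationary diffusion equation have moments when the coefficient is a transformed, Mat\'ern-smoothed L\'evy noise, and that truncated kernel expansions converge at an algebraic rate. We give short proofs of both theorems. The kernel is factored into a probability density and a second, nearby kernel. Jensen's inequality then bounds exponential moments of the supremum of the field by those of single random variables, which are read off from the characteristic functional. The argument needs no metric entropy and no splitting of the noise into Gaussian and Poisson parts. It also yields continuity of the paths, admits jumps of infinite variation, doubles the range of moments and improves the rate of convergence.
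\end{abstract}

\section{Introduction}

Elliptic equations with random coefficients are a basic test case in uncertainty quantification. In the stationary diffusion equation
\[
  -\nabla\cdot(a\nabla u)=f\quad\text{in a bounded domain } D\subset\R^d,
\]
the conductivity is commonly written as $a=T\circ X$, with a random field $X$ and a positive function $T$ such as the exponential. The ellipticity constants are then unbounded random variables. One has to ask which moments of $u$ exist, and how much $u$ changes when $X$ is replaced by a finite expansion. For lognormal coefficients both questions are treated by Charrier \cite{Charrier}.

The closest earlier work is that of Ernst, Gottschalk, Kalmes, Kowalewitz and Reese \cite{EGKKR}; see also the dissertation \cite{Reese} and the numerical study \cite{EGKK}. There $X=Z_k$ is a L\'evy noise $Z$ convolved with a Mat\'ern kernel $k$ of order $\alpha$ and maximum $\kappa$. The L\'evy measure is assumed to integrate $\e^{\beta|s|}-1$, and $T$ and $1/T$ grow at most like $\e^{\rho|z|^h}$ with $h\le1$. Their \emph{integrability theorem} \cite[Theorem~4.7]{EGKKR} states for $\alpha>d/2$ that $u\in L^n(\Omega;H^1(D))$, for every $n$ if $h<1$ and for $n<\beta/(2\kappa\rho)$ if $h=1$. Their \emph{approximation theorem} \cite[Theorem~5.15]{EGKKR} assumes $\alpha>d$, $n<\beta/(4\kappa\rho)$ and the same growth bound for $T'$. It states that an $N$-term Mercer expansion of the kernel causes an error $O(N^{-\upsilon})$ in this space, for every $\upsilon<2\alpha/d-2$.

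The proofs in \cite{EGKKR} estimate the tail of $\sup_D|Z_k|$ in two parts. The Gaussian part is handled by covering numbers and a theorem of Talagrand \cite{Talagrand}, and the jump part by a point process representation and a Chernoff bound. Continuity of the paths is obtained separately, for sufficiently large $\alpha$, from Minlos' theorem and Hermite expansions. The approximation theorem further uses uniform versions of the tail bounds, a cumulant expansion, differentiation of $u$ with respect to the coefficient, and a spectral analysis by periodic extension.

Our contribution has two parts. The first is a single inequality which replaces these probabilistic arguments. We write $k=p*k^\tau$, where $p$ is a probability density and $k^\tau$ is uniformly close to $k$. After centering, $Z_k$ is an average $p*Y$ of another smoothed noise $Y$. For a suitable exponent $q$ and a bounded neighborhood $U$ of $D$, the inequalities of Jensen and H\"older give
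\[
  \sup_{x\in D}\e^{\theta|(p*Y)(x)|}\le\|p\|_{q'}^q\int_U\e^{\theta|Y(z)|}\dd z .
\]
The expectation of the right-hand side involves one point $z$ at a time. This proves the integrability theorem and the continuity of the paths together.

Writing a stochastic convolution as a deterministic convolution of a rougher one is the factorization method of Da Prato, Kwapie\'n and Zabczyk \cite{DKZ}; for exponential estimates in the case of Wiener noise see \cite{Peszat}. Similar uses of convexity occur in the Garsia--Rodemich--Rumsey lemma \cite{GRR} and in PAC-Bayesian bounds \cite{Zhivotovskiy}. The point of our choice of factors is that $p$ has mass one and $\|k^\tau\|_\infty$ is close to $\kappa$, so nothing is lost in the range of $\theta$. Once continuity is known, exponential integrability could also be drawn from the theory of infinitely divisible laws on Banach spaces \cite{deAcosta}. We do not need that theory.

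Our second contribution is a direct estimate of the remainder of the Mercer series, which avoids bounds on individual eigenfunctions. The idea of bounding a spectral sum pointwise and integrating it to count eigenvalues is that of Agmon \cite{Agmon}. The sum we use is comparable to a multiple of the leverage score studied in \cite{PBV}, and moment-matching weights like ours appear in \cite{DommelPichler}. Uniform Mercer rates for general differentiable kernels are given in \cite{Takhanov}. Combined with the inequality above, the estimate proves the approximation theorem, now for $\alpha>d/2$ and with rates up to $2\alpha/d-1$.

Section~\ref{sec:fields} contains the factorization and the bound on the supremum. The integrability theorem is proved in Section~\ref{sec:moments} and the approximation theorem in Section~\ref{sec:approx}. Section~\ref{sec:outlook} lists what remains open. The authors of \cite{EGKKR} reach their approximation theorem through an intermediate result on general kernels. We do not need it, but give a short proof in Appendix~\ref{app} for completeness. No result of \cite{EGKKR} is used.

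\section{Smoothing of L\'evy Noise Fields}\label{sec:fields}

We write $\|\cdot\|_r$ for the norm of $L^r(\R^d)$, $(\cdot,\cdot)$ for the inner product of $L^2(\R^d)$, and $\|X\|_D=\sup_{x\in D}|X(x)|$. The Fourier transform is $\hat\varphi(\xi)=\int\varphi(y)\e^{-i\xi\cdot y}\dd y$. The letter $C$ denotes constants which may depend on the fixed data and exponents, but not on $N$, on the scales $\tau$ and $t$, or on the cube $\Lambda$ introduced below.

\subsection{L\'evy Noise}

Let $b\in\R$, $\sigma\ge0$, and let $\nu$ be a measure on $\R\setminus\{0\}$ with $\int\min\{1,s^2\}\,\nu(\mathrm ds)<\infty$. A \emph{L\'evy noise} with triplet $(b,\sigma^2,\nu)$ is a linear map $Z$ from $L^1(\R^d)\cap L^2(\R^d)$ to the real random variables on a probability space $\Omega$, continuous in probability, such that
\[
  \ev{\e^{iZ(\varphi)}}=\exp\int_{\R^d}\psi(\varphi(y))\dd y,\qquad
  \psi(t)=ibt-\frac{\sigma^2t^2}{2}+\int\bigl(\e^{its}-1-its\mathbf 1_{\{|s|\le1\}}\bigr)\,\nu(\mathrm ds),
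\]
for all Schwartz functions $\varphi$.

\begin{assumption}\label{ass:Z}
For some $\beta>0$ we have $\int_{\{|s|>1\}}\e^{\beta|s|}\,\nu(\mathrm ds)<\infty$.
\end{assumption}

This assumption is in force throughout. It follows from \cite[Assumption~4.5]{EGKKR}, with the same $\beta$; the latter also requires $\int|s|\,\nu(\mathrm ds)<\infty$.

Put $b_1=b+\int_{\{|s|>1\}}s\,\nu(\mathrm ds)$ and $\psi_0(t)=\psi(t)-ib_1t$. The centered noise
\[
  W(\varphi):=Z(\varphi)-b_1\int_{\R^d}\varphi\dd y
\]
has mean zero and variance $(\sigma^2+\int s^2\,\nu(\mathrm ds))\|\varphi\|_2^2$. It therefore extends to a bounded linear map $W:L^2(\R^d)\to L^2(\Omega)$. Since $|\psi_0'(t)|\le C|t|$, the formula $\ev{\e^{iW(\varphi)}}=\exp\int\psi_0(\varphi)\dd y$ extends by continuity to all $\varphi\in L^2(\R^d)$.

\begin{lemma}\label{lem:point}
There is a constant $c$ such that $\ev{\e^{|W(\varphi)|}}\le2\e^{c\|\varphi\|_2^2}$ for all $\varphi\in L^2(\R^d)$ with $\|\varphi\|_\infty<\beta$.
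\end{lemma}

\begin{proof}
The exponential series shows that $\psi_0$ is holomorphic in the disc $|\zeta|<\beta$, where
\[
  |\psi_0(\zeta)|\le c|\zeta|^2,\qquad c:=\frac{\sigma^2}{2}+\frac1{\beta^2}\int\bigl(\e^{\beta|s|}-1-\beta|s|\bigr)\,\nu(\mathrm ds)<\infty .
\]
So the characteristic function $t\mapsto\exp\int\psi_0(t\varphi)\dd y$ of $W(\varphi)$ is holomorphic in a disc about $0$ of radius greater than $1$. In such a disc a characteristic function is still given by its defining integral \cite[Theorem~7.1.1]{Lukacs}. Taking $t=\mp i$ gives $\ev{\e^{\pm W(\varphi)}}\le\e^{c\|\varphi\|_2^2}$.
\end{proof}

\subsection{Factorization of Mat\'ern Kernels}

Fix $\alpha>d/2$ and $m>0$. The \emph{Mat\'ern kernel} $k$ is defined by $\hat k(\xi)=(|\xi|^2+m^2)^{-\alpha}$. As $\hat k$ is positive and integrable, $k$ is continuous and $\kappa:=\|k\|_\infty=k(0)$. The kernel is a multiple of $|y|^{\alpha-d/2}K_{\alpha-d/2}(m|y|)$, so the asymptotics of the Bessel function \cite[9.7.2]{AS} give
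\begin{equation}\label{eq:decay}
  |k(y)|\le C_{m'}\,\e^{-m'|y|}\qquad\text{for every } m'<m .
\end{equation}
We write $k_x=k(x-\cdot)$, and likewise for other kernels. The \emph{smoothed field} is $Z_k(x)=Z(k_x)$.

We measure perturbations of $k$ in the translation invariant norm given by $\|\varphi\|_H^2=(2\pi)^{-d}\int|\hat\varphi|^2/\hat k\dd\xi$. Fourier inversion, the Cauchy--Schwarz inequality and Plancherel's theorem give
\begin{equation}\label{eq:H}
  \|\varphi\|_\infty\le\sqrt\kappa\,\|\varphi\|_H,\qquad\|\varphi\|_2\le m^{-\alpha}\|\varphi\|_H,\qquad\|k\|_H=\sqrt\kappa .
\end{equation}
Fix $0<\varepsilon<\min\{1,\alpha-d/2\}$, and let $q=2d/\varepsilon$ and $1/q+1/q'=1$.

\begin{lemma}\label{lem:factor}
For every $\tau>0$ there are a probability density $p$ supported in $[-\tau,\tau]^d$ and a real function $k^\tau\in L^2(\R^d)$ such that
\[
  k=p*k^\tau,\qquad\|p\|_{q'}\le2\tau^{-d/q},\qquad\|k^\tau-k\|_H\le C\tau^\varepsilon .
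\]
\end{lemma}

\begin{proof}
We mix tent functions of all widths up to $\tau$, so that $\hat p$ is positive and decays slowly. Let $\chi(x)=\prod_j\max\{0,1-|x_j|\}$ and
\[
  p(x):=\int_0^1(t\tau)^{-d}\chi\Bigl(\frac{x}{t\tau}\Bigr)\,\varepsilon t^{\varepsilon-1}\dd t .
\]
This is a probability density with the required support. By Minkowski's inequality,
\[
  \|p\|_{q'}\le\int_0^1(t\tau)^{-d/q}\,\varepsilon t^{\varepsilon-1}\dd t=2\tau^{-d/q}.
\]
The function $\hat\chi(\xi)=\prod_j(2\sin(\xi_j/2)/\xi_j)^2$ lies between $\max\{0,1-|\xi|^2/2\}$ and $1$. Hence $\hat p(\xi)=\int_0^1\hat\chi(t\tau\xi)\,\varepsilon t^{\varepsilon-1}\dd t$ lies between $1-|\tau\xi|^2/2$ and $1$. If $|\tau\xi|>1$, keeping only $t\le1/|\tau\xi|$ shows that $\hat p(\xi)\ge|\tau\xi|^{-\varepsilon}/2$. Thus $\hat p>0$ and $0\le1/\hat p(\xi)-1\le2|\tau\xi|^\varepsilon$ for all $\xi$. Let $k^\tau$ have the real and even Fourier transform $\hat k/\hat p$. Then
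\[
  \|k^\tau-k\|_H^2\le4\tau^{2\varepsilon}(2\pi)^{-d}\int_{\R^d}|\xi|^{2\varepsilon}\hat k(\xi)\dd\xi,
\]
and the integral is finite because $2\alpha-2\varepsilon>d$.
\end{proof}

\subsection{Exponential Moments of the Supremum}

Let $U=\bar D+[-\frac12,\frac12]^d$. The operator $S$ in the next statement will be the identity in Section~\ref{sec:moments} and a projection in Section~\ref{sec:approx}.

\begin{proposition}\label{prop:sup}
Let $S$ be a bounded linear operator on $L^2(\R^d)$, let $0<\tau\le\frac12$, and let $\theta>0$ satisfy $\theta\|Sk^\tau_z\|_\infty<\beta$ for all $z\in U$. Then the field $X(x)=W(Sk_x)$ has a continuous version on $\bar D$, and
\[
  \ev{\e^{\theta\|X\|_D}}\le2^{q+1}|U|\,\tau^{-d}\exp\Bigl(c\,\theta^2\sup_{z\in U}\|Sk^\tau_z\|_2^2\Bigr).
\]
\end{proposition}

\begin{proof}
The field $Y(z)=W(Sk^\tau_z)$, $z\in U$, is continuous in $L^2(\Omega)$, so we may take it jointly measurable. By Lemma~\ref{lem:point},
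\begin{equation}\label{eq:Y}
  \ev{\int_U\e^{\theta|Y(z)|}\dd z}\le2|U|\exp\Bigl(c\,\theta^2\sup_{z\in U}\|Sk^\tau_z\|_2^2\Bigr).
\end{equation}
In particular $Y\in L^q(U)$ almost surely. For $x\in\bar D$, Lemma~\ref{lem:factor} gives $k_x=\int_Up(x-z)k^\tau_z\dd z$ as a Bochner integral in $L^2(\R^d)$. Applying the bounded operator $WS$, we obtain
\[
  X(x)=\int_Up(x-z)Y(z)\dd z\quad\text{almost surely}.
\]
The right-hand side is the convolution of an $L^{q'}$ function with an $L^q$ function, hence continuous in $x$. For this version, the inequalities of Jensen and H\"older give, for all $x\in\bar D$ at once,
\[
  \e^{\theta|X(x)|}\le\Bigl(\int_Up(x-z)\,\e^{\theta|Y(z)|/q}\dd z\Bigr)^q\le\|p\|_{q'}^q\int_U\e^{\theta|Y(z)|}\dd z .
\]
Now use \eqref{eq:Y} and $\|p\|_{q'}^q\le2^q\tau^{-d}$.
\end{proof}

\section{Existence of Moments of the Solution}\label{sec:moments}

\subsection{Pathwise Estimates}

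Let $D$ be a bounded connected Lipschitz domain. Its boundary is the disjoint union of measurable sets $\partial_D$ and $\partial_N$, the first of positive surface measure. We fix $f\in L^2(D)$, $g_D\in H^{1/2}(\partial_D)$ and $g_N\in H^{-1/2}(\partial_N)$, and consider
\begin{equation}\label{eq:bvp}
  -\nabla\cdot(a\nabla u)=f\ \text{ in }D,\qquad u=g_D\ \text{ on }\partial_D,\qquad\mathbf n\cdot a\nabla u=g_N\ \text{ on }\partial_N .
\end{equation}
Let $V\subset H^1(D)$ be the subspace of functions whose trace vanishes on $\partial_D$. By Poincar\'e's inequality, $\|\nabla v\|_{L^2(D)}$ is an equivalent norm on $V$. Let $w\in H^1(D)$ extend $g_D$, and let $F(v)=\int_Dfv\dd x+\langle g_N,v\rangle$, a bounded functional on $V$. For positive $a\in C(\bar D)$, the Lax--Milgram lemma gives a unique weak solution of \eqref{eq:bvp}, that is, a unique $u_a\in w+V$ with $\int_Da\nabla u_a\cdot\nabla v\dd x=F(v)$ for all $v\in V$. We need two standard energy estimates.

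\begin{lemma}\label{lem:pde}
If $a,\tilde a\in C(\bar D)$ take values in $[A^{-1},A]$, then, with $C$ independent of $a$, $\tilde a$ and $A$,
\[
  \|u_a\|_{H^1(D)}\le CA,\qquad\|u_a-u_{\tilde a}\|_{H^1(D)}\le CA^2\|a-\tilde a\|_D .
\]
\end{lemma}

\begin{proof}
Let $v=u_a-w$ and $E=\|\sqrt a\,\nabla v\|_{L^2(D)}$. Testing with $v$ gives
\[
  E^2=F(v)-\int_Da\nabla w\cdot\nabla v\dd x\le C\sqrt A\,E .
\]
Hence $\|\nabla v\|_{L^2(D)}\le\sqrt A\,E\le CA$. This proves the first bound, as $A\ge1$. For $v=u_a-u_{\tilde a}\in V$, the two weak equations give $\int_D\tilde a|\nabla v|^2\dd x=\int_D(\tilde a-a)\nabla u_a\cdot\nabla v\dd x$. So $\|\nabla v\|_{L^2(D)}\le A\|a-\tilde a\|_D\|u_a\|_{H^1(D)}$, and the second bound follows from the first.
\end{proof}

In particular, if $T:\R\to(0,\infty)$ is continuous, then $X\mapsto u_{T\circ X}$ is continuous from the separable space $C(\bar D)$ to $H^1(D)$. So $u_{T\circ X}$ is a random variable whenever $X$ is a random field with continuous paths on $\bar D$.

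\subsection{Integrability}

We assume that $T$ is continuous and that, for some $B,\rho>0$ and $h\in[0,1]$,
\begin{equation}\label{eq:T}
  B^{-1}\e^{-\rho|z|^h}\le T(z)\le B\e^{\rho|z|^h},\qquad z\in\R .
\end{equation}
A bound of this form with $h<1$ implies one with $h=1$ and arbitrarily small $\rho$, at the cost of a larger $B$. In all proofs below we may therefore take $h=1$.

\begin{theorem}[Integrability]\label{thm:int}
Let $Z$ satisfy Assumption~\ref{ass:Z}, let $k$ be a Mat\'ern kernel with $\alpha>d/2$, and let $T$ be continuous and satisfy \eqref{eq:T}. Then $Z_k$ has a continuous version on $\bar D$, and
\begin{equation}\label{eq:exp}
  \ev{\e^{\theta\|Z_k\|_D}}<\infty\qquad\text{for } 0<\theta<\beta/\kappa .
\end{equation}
The solution $u$ of \eqref{eq:bvp} with $a=T\circ Z_k$ belongs to $L^n(\Omega;H^1(D))$ for every $n\ge1$ if $h<1$, and for $1\le n<\beta/(\kappa\rho)$ if $h=1$.
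\end{theorem}

\begin{proof}
Let $\theta\kappa<\beta$. By Lemma~\ref{lem:factor} and \eqref{eq:H}, we have $\theta\|k^\tau\|_\infty<\beta$ for small $\tau$. The field $Z_k(x)$ differs from $W(k_x)$ by the constant $b_1\int k\dd y$. So Proposition~\ref{prop:sup} with $S=I$ gives continuity and \eqref{eq:exp}. By Lemma~\ref{lem:pde}, $\|u\|_{H^1(D)}^n\le C\e^{n\rho\|Z_k\|_D}$, which is integrable if $n\rho<\beta/\kappa$.
\end{proof}

\begin{remark}
Theorem~\ref{thm:int} contains \cite[Theorem~4.7]{EGKKR}, and its threshold $\beta/(\kappa\rho)$ cannot be raised. To see this, take $T(z)=\e^{\rho z}$, $f=1$, and a compound Poisson noise with $\nu(\mathrm ds)=\e^{\beta_0s}\mathbf 1_{\{s<0\}}\dd s$. Every $\beta<\beta_0$ is admissible. Given $0<\kappa'<\kappa$, choose a ball $G\subset D$ with $k\ge\kappa'$ on $G-G$. Since $k>0$ and the jumps are negative, $Z_k\le\kappa'Z(\mathbf 1_G)$ on $G$. Testing \eqref{eq:bvp} with a bump function in $G$ gives $\|u\|_{H^1(D)}\ge C^{-1}\e^{\rho\kappa'|Z(\mathbf 1_G)|}$. Letting $\kappa'$ approach $\kappa$, we see that the $n$-th moment is infinite for $n>\beta_0/(\kappa\rho)$.
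\end{remark}

\section{Approximability of the Solution}\label{sec:approx}

\subsection{Perturbation of the Coefficient}

\begin{assumption}\label{ass:T}
The function $T$ is continuously differentiable, satisfies \eqref{eq:T}, and $|T'(z)|\le B\e^{\rho|z|^h}$ for all $z\in\R$.
\end{assumption}

\begin{lemma}\label{lem:holder}
Let Assumption~\ref{ass:T} hold with $h=1$. Let $n\ge1$, $\theta>3\rho n$ and $1/j=1/n-3\rho/\theta$. For random fields $X,\tilde X$ with continuous paths on $\bar D$,
\[
  \|u_{T\circ X}-u_{T\circ\tilde X}\|_{L^n(\Omega;H^1(D))}\le C\,\ev{\e^{\theta\|X\|_D}+\e^{\theta\|\tilde X\|_D}}^{3\rho/\theta}\,\ev{\|X-\tilde X\|_D^j}^{1/j}.
\]
\end{lemma}

\begin{proof}
Let $M=\max\{\|X\|_D,\|\tilde X\|_D\}$. By Lemma~\ref{lem:pde} and the mean value theorem, the $H^1(D)$ norm of the difference is at most $C\e^{3\rho M}\|X-\tilde X\|_D$. Apply H\"older's inequality.
\end{proof}

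\subsection{The Mercer Expansion of Mat\'ern Kernels}

Let $\Lambda$ be a closed cube of side $L\ge1$ with edges parallel to the axes. The operator $\varphi\mapsto(k*\varphi)|_\Lambda$ on $L^2(\Lambda)$ is compact, and it is strictly positive because $\hat k>0$. Let $\lambda_1\ge\lambda_2\ge\dots>0$ be its eigenvalues and $(e_i)$ a corresponding orthonormal basis of eigenfunctions. Mercer's theorem \cite[Theorem~1.80]{LPS} states that the $e_i$ are continuous on $\Lambda$ and that $k(x-y)=\sum_i\lambda_ie_i(x)e_i(y)$ uniformly on $\Lambda\times\Lambda$. In particular $\sum_i\lambda_ie_i(x)^2=\kappa$ on $\Lambda$. We extend the $e_i$ by zero, and write $\Pi_N$ for the orthogonal projection of $L^2(\R^d)$ onto the span of $e_1,\dots,e_N$.

\begin{lemma}\label{lem:mercer}
For all $N\in\N$ the following hold.
\begin{enumerate}[(i)]
\item $\|\Pi_N\varphi\|_\infty\le\sqrt\kappa\,\|\varphi\|_H$ for all $\varphi\in L^2(\R^d)$.
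\item $\sum_{i>N}\lambda_ie_i(x)^2\le C(|\Lambda|/N)^{2\alpha/d-1}$ for all $x\in\Lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $y\in\Lambda$ let $v=\sum_{i\le N}e_i(y)e_i$. Plancherel's theorem and the Cauchy--Schwarz inequality give
\[
  |\Pi_N\varphi(y)|^2=(\varphi,v)^2\le\|\varphi\|_H^2\,(k*v,v)=\|\varphi\|_H^2\sum_{i\le N}\lambda_ie_i(y)^2\le\kappa\|\varphi\|_H^2 .
\]

(ii) We approximate evaluation at $x$ by a weighted average at a scale $0<t\le L/2$. By the Riesz representation theorem in finite dimensions, there is a polynomial $Q$ with $\int_{[0,1]^d}PQ\dd y=P(0)$ for all polynomials $P$ of degree less than $\lceil\alpha\rceil$. Choose a diagonal matrix $R$ with diagonal entries $\pm1$ such that $x+tR[0,1]^d\subset\Lambda$. Put $\varphi(x+tRy)=t^{-d}Q(y)$ for $y\in[0,1]^d$, and $\varphi=0$ elsewhere. Then
\[
  \sum_i(e_i,\varphi)^2=\|\varphi\|_2^2\le Ct^{-d}.
\]
Let $\mu$ be the Dirac mass at $x$ minus $\varphi\dd y$. By Taylor's formula,
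\[
  |\hat\mu(\xi)|=\Bigl|1-\int_{[0,1]^d}Q(y)\,\e^{-it\xi\cdot Ry}\dd y\Bigr|\le C\min\{1,|t\xi|^\alpha\}.
\]
Integrating the Mercer series against $\mu\otimes\mu$, we obtain
\[
  \sum_i\lambda_i\bigl(e_i(x)-(e_i,\varphi)\bigr)^2=(2\pi)^{-d}\int\hat k\,|\hat\mu|^2\dd\xi\le C\int\min\{|\xi|^{-2\alpha},t^{2\alpha}\}\dd\xi\le Ct^{2\alpha-d}.
\]
The bounds on these two sums combine to give, with $C_0\ge1$ depending only on $\alpha$ and $d$,
\begin{equation}\label{eq:spectral}
  \sum_i\min\{\lambda_i,t^{2\alpha}\}\,e_i(x)^2\le C_0t^{2\alpha-d},\qquad x\in\Lambda .
\end{equation}
Integration over $\Lambda$ shows that at most $C_0(L/t)^d$ eigenvalues are $\ge t^{2\alpha}$. If $N\ge2^dC_0$, take $t=L(C_0/N)^{1/d}$. Then $\lambda_i<t^{2\alpha}$ for $i>N$, and (ii) follows from \eqref{eq:spectral}. If $N<2^dC_0$, it holds because the sum is at most $\kappa$ and $|\Lambda|\ge1$.
\end{proof}

\subsection{Convergence of the Truncated Expansion}

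Choose $x_0\in\R^d$ and $\delta>0$ with $D\subset x_0+[-\delta/2,\delta/2]^d$. For a fixed $\gamma>0$ let
\[
  \Lambda_N=x_0+[-\delta_N,\delta_N]^d,\qquad\delta_N=\frac{\delta+1}{2}+\gamma\log N,
\]
so that $U\subset\Lambda_1$. From now on $\lambda_i$, $e_i$ and $\Pi_N$ refer to the cube $\Lambda=\Lambda_N$. The truncated field is
\[
  Z_N(x):=\sum_{i\le N}\lambda_ie_i(x)Z(e_i)=Z(\Pi_Nk_x),\qquad x\in\bar D .
\]

\begin{theorem}[Approximation]\label{thm:approx}
Let Assumptions~\ref{ass:Z} and~\ref{ass:T} hold, and let $k$ be a Mat\'ern kernel with $\alpha>d/2$. Let $u$ and $u_N$ solve \eqref{eq:bvp} with $a=T\circ Z_k$ and $a=T\circ Z_N$, respectively. Let $n\ge1$, with $n<\beta/(3\kappa\rho)$ if $h=1$. Then for every $0<\upsilon<\min\{2\alpha/d-1,\gamma m\}$ there is a constant $C$ such that
\[
  \|u-u_N\|_{L^n(\Omega;H^1(D))}\le CN^{-\upsilon}\qquad\text{for all } N\in\N .
\]
\end{theorem}

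\begin{proof}
Fix $\theta$ and $\upsilon'$ with $3\rho n<\theta<\beta/\kappa$ and $\upsilon<\upsilon'<\min\{2\alpha/d-1,\gamma m\}$.

We first bound the remainder $r_z=(I-\Pi_N)k_z$ for $z\in U$. For $y\in\Lambda_N$ we have $r_z(y)=\sum_{i>N}\lambda_ie_i(z)e_i(y)$. By Lemma~\ref{lem:mercer}(ii) and the Cauchy--Schwarz inequality, its modulus is at most $C(|\Lambda_N|/N)^{2\alpha/d-1}$, and $|\Lambda_N|\le C(1+\log N)^d$. For $y\notin\Lambda_N$ we have $r_z(y)=k(z-y)$ and $|z-y|\ge\gamma\log N$, and we use \eqref{eq:decay} with $\upsilon'/\gamma<m'<m$. Together these give
\begin{equation}\label{eq:r}
  \|r_z\|_1+\|r_z\|_2+\|r_z\|_\infty\le CN^{-\upsilon'},\qquad z\in U .
\end{equation}

Next we apply Proposition~\ref{prop:sup} with $S=\Pi_N$. We have $\|\Pi_Nk^\tau_z\|_2\le\|k^\tau\|_2$, and $\|\Pi_Nk^\tau_z\|_\infty\le\kappa+C\tau^\varepsilon$ by Lemmas~\ref{lem:mercer}(i) and~\ref{lem:factor}. So one small $\tau$ serves for all $N$. The mean $b_1\int(k_x-r_x)\dd y$ of $Z_N(x)$ is bounded by \eqref{eq:r}. Hence
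\begin{equation}\label{eq:uniform}
  \sup_{N}\ev{\e^{\theta\|Z_N\|_D}}<\infty .
\end{equation}

Finally we apply Proposition~\ref{prop:sup} with $S=I-\Pi_N$ and $\tau=\frac12N^{-\upsilon'/\varepsilon}$. Write $Sk^\tau_z=r_z+S(k^\tau_z-k_z)$, where $\|k^\tau_z-k_z\|_H\le CN^{-\upsilon'}$. By \eqref{eq:r}, \eqref{eq:H} and Lemma~\ref{lem:mercer}(i), the $L^2$ and $L^\infty$ norms of $Sk^\tau_z$ are at most $C_1N^{-\upsilon'}$ for $z\in U$. Thus $\theta_N=\beta N^{\upsilon'}/(2C_1)$ is an admissible exponent. The mean $b_1\int r_x\dd y$ of $Z_k(x)-Z_N(x)$ is $O(1/\theta_N)$, so
\[
  \ev{\e^{\theta_N\|Z_k-Z_N\|_D}}\le CN^{d\upsilon'/\varepsilon}.
\]
Since $s^j\le j!\,\e^s$ for $s\ge0$, it follows for all sufficiently large integers $j$ that
\[
  \ev{\|Z_k-Z_N\|_D^j}^{1/j}\le C_jN^{-\upsilon'+d\upsilon'/(\varepsilon j)}\le C_jN^{-\upsilon}.
\]
The left-hand side increases with $j$, so it is $O(N^{-\upsilon})$ for every $j\ge1$. Lemma~\ref{lem:holder}, \eqref{eq:exp} and \eqref{eq:uniform} complete the proof.
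\end{proof}

\begin{remark}
The cubes in \cite[Theorem~5.15]{EGKKR} correspond to $\gamma=(2\alpha/d-2)/\tilde m$, with $\alpha>d$ and $0<\tilde m<m$. Then $\gamma m>2\alpha/d-2$, so Theorem~\ref{thm:approx} contains that result. The choice $\gamma=(2\alpha/d-1)/m$ gives every rate below $2\alpha/d-1$.
\end{remark}

\section{Outlook}\label{sec:outlook}

The noise enters our estimates only through its mean and Lemma~\ref{lem:point}. This is why small jumps of infinite variation, left open in \cite[Section~6]{EGKKR}, need no separate treatment for Mat\'ern kernels. We have not treated L\'evy measures without an exponential moment. Nor have we determined the rate of convergence for $h=1$ and $\beta/(3\kappa\rho)\le n<\beta/(\kappa\rho)$, where the $n$-th moment exists but Theorem~\ref{thm:approx} does not apply.

\appendix
\section{Approximation for General Smoothing Functions}\label{app}

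Here we prove the intermediate result \cite[Theorem~5.8]{EGKKR}; nothing above depends on it. Its kernels have no convolution structure. We therefore follow \cite{EGKKR} in separating the jumps and bounding them by an envelope. For the Gaussian part, Kolmogorov's classical chaining argument suffices.

A \emph{smoothing function} is a kernel $l(x,y)$ for which $x\mapsto l_x=l(x,\cdot)$ is continuous into $L^1(\R^d)\cap L^2(\R^d)$. We put $Z_l(x)=Z(l_x)$, $\tilde l(y)=\sup_{x\in D}|l(x,y)|$ and $[l]=\max\{\|\tilde l\|_1,\|\tilde l\|_\infty\}$. As in \cite[Section~5.1]{EGKKR}, the smoothed fields are assumed to have continuous paths on $\bar D$.

\begin{theorem}
Let Assumptions~\ref{ass:Z} and~\ref{ass:T} hold, and let $\int|s|\,\nu(\mathrm ds)<\infty$. Let $k=k_N+r_N$, $N\in\N$, be smoothing functions such that
\begin{enumerate}[(i)]
\item $\tilde k,\tilde k_N\in L^1(\R^d)\cap L^\infty(\R^d)$ and $[r_N]\to0$;
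\item $(k_N(x,\cdot),r_N(x',\cdot))=0$ for all $x,x'$;
\item for some $v>0$ and all small $t$, the set $D$ is covered by at most $Ct^{-v}$ balls of radius $t$ in the pseudometric $\sigma\|k_x-k_{x'}\|_2$.
\end{enumerate}
Let $\kappa=\|\tilde k\|_\infty$, $1\le n<\beta/(3\kappa\rho)$ and $\eta\in(0,1)$. Then for all large $N$,
\[
  \|u_{T\circ Z_k}-u_{T\circ Z_{k_N}}\|_{L^n(\Omega;H^1(D))}\le C[r_N]^{1-\eta}.
\]
If $k_N(x,\cdot)$ and $r_N(x,\cdot)$ have disjoint supports for all $x$ and $N$, this holds for all $N$.
\end{theorem}

\begin{proof}
Fix $3\rho n<\theta<\beta/\kappa$ and let $l\in\{k,k_N,r_N\}$. For large $N$ we have $[l]\le[k]+1$ and $\theta\|\tilde l\|_\infty\le\beta$. With disjoint supports this holds for all $N$, since then $\tilde l\le\tilde k$. By Lemma~\ref{lem:holder} it suffices to show, for $[l]>0$ and all large $j$, that
\begin{equation}\label{eq:two}
  \ev{\e^{\theta\|Z_l\|_D}}\le C,\qquad\ev{\|Z_l\|_D^j}^{1/j}\le C_j[l]^{1-\eta}.
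\end{equation}
Suprema may be taken over a countable dense subset of $D$, so only finite-dimensional distributions matter. We may thus assume that
\[
  Z(\varphi)=b_0\int\varphi\dd y+G(\varphi)+\sum_is_i\varphi(y_i),\qquad b_0=b-\int_{\{|s|\le1\}}s\,\nu(\mathrm ds),
\]
where $G$ is Gaussian white noise of variance $\sigma^2$ and $(y_i,s_i)$ is an independent Poisson process of intensity $\mathrm dy\,\nu(\mathrm ds)$. By independence, it is enough to check \eqref{eq:two} for each of the three terms. The first has modulus at most $|b_0|[l]$.

The third has modulus at most $J=\sum_i|s_i|\tilde l(y_i)$. If $0\le\vartheta\|\tilde l\|_\infty\le\beta$, Campbell's formula \cite[Section~3.2]{Kingman} and convexity give
\[
  \log\ev{\e^{\vartheta J}}=\iint\bigl(\e^{\vartheta|s|\tilde l(y)}-1\bigr)\,\nu(\mathrm ds)\dd y\le\frac{\vartheta\|\tilde l\|_1}{\beta}\int\bigl(\e^{\beta|s|}-1\bigr)\,\nu(\mathrm ds).
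\]
The choices $\vartheta=\theta$ and $\vartheta=\beta/[l]$ yield the two bounds in \eqref{eq:two}.

For the second term, (ii) gives $\|l_x-l_{x'}\|_2\le\|k_x-k_{x'}\|_2$, and $\|l_x\|_2\le[l]$ for $x\in D$. For $i\ge0$, cover $D$ by at most $C(2^i/[l])^v$ balls of radius $2^{-i}[l]$ centered in $D$, and let $\pi_ix$ be the center of one containing $x$. Almost surely,
\[
  G(l_x)=G(l_{\pi_0x})+\sum_{i\ge1}G(l_{\pi_ix}-l_{\pi_{i-1}x}).
\]
As $x$ varies, the $i$-th term ranges over at most $C(2^i/[l])^{2v}$ centered Gaussian variables, each with $L^j(\Omega)$ norm at most $C\sqrt j\,2^{-i}[l]$. Bounding the $j$-th power of a maximum by the sum of the $j$-th powers, we get for $j\ge\max\{1,4v\}$
\[
  \ev{\sup_x|G(l_x)|^j}^{1/j}\le C\sqrt j\sum_{i\ge0}\bigl(2^{-i}[l]\bigr)^{1-2v/j}\le C\sqrt j\,[l]^{1-2v/j},
\]
with $C$ independent of $j$. Summing the exponential series gives the first bound in \eqref{eq:two}, and $j\ge2v/\eta$ gives the second.
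\end{proof}

\end{document}
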